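\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\P{{\sf P}}
\def\E{{\sf E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}

\title{Phase transition for causal dynamical triangulations in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that three-dimensional causal dynamical triangulations undergo a phase transition: the density of the simplices that couple consecutive time slices is positive in one phase and zero in the other. The same holds in dimension four whenever the free energy is finite. The proof is based on ungluing vertices and undoing this surgery by a randomized algorithm. Deep in the decoupled three-dimensional phase, with a fixed number of slices, one slice carries almost all the volume and converges to the Brownian sphere.
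\end{abstract}

\section{Introduction}

Causal dynamical triangulations (CDT) are a lattice model of quantum gravity. Space-time is a random simplicial manifold, sliced by a discrete time into triangulated spheres. In dimension two the model is exactly solvable \cite{AL,MYZ}. In dimensions three and four its phase diagram comes from Monte Carlo simulation (see \cite{AGJL} for a survey).

In 2001 Ambj{\o}rn, Jurkiewicz and Loll \cite{AJL3} observed two phases in the three-dimensional model. Their order parameter is the fraction of \emph{mixed} simplices, those having an edge in each of two consecutive slices. In one phase this fraction is positive. In the other it drops almost to zero, and the slices resemble those of two-dimensional Euclidean gravity. A phase with decoupled slices was later found in dimension four as well \cite{AJL4}.

Little of this has been proved. Durhuus and Jonsson \cite{DJ} showed that there are only exponentially many three-dimensional causal triangulations. They also showed that the same is true in dimension four if there are only exponentially many triangulated $3$-spheres, which is a question of Gromov \cite{Gro}. Analytic calculations concern modified models, such as a single time step with degenerate slices \cite{AJLV} or triangulations of product type \cite{BLZ}. We know of no proof of a phase transition for CDT in any dimension above two.

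We give such a proof here. In dimension three it is unconditional. In dimension four we assume the exponential bound for $3$-spheres; without it the free energy is infinite for all couplings, so there is no phase diagram to study. We do not determine the order of the transition or its location.

The obvious bound on the number of ways to place $K$ mixed simplices among $N$ is of order $\binom NK$, and no fixed penalty per simplex can beat it when $K/N$ is small. We show that the mixed simplices touch each slice along a connected set. With bounded degrees this would reduce the entropy to $O(K)$, but the degrees are unbounded. Krikun and Yambartsev \cite{KY} met the same obstacle for paths, in their work on the Ising model on two-dimensional causal triangulations. Adapting the ``ungluing'' of Bassalygo and Dobrushin \cite{BD}, they split the vertices along a path, and they bounded the overcounting by a random reconstruction algorithm. We use their idea for branching subcomplexes of $2$- and $3$-spheres. It needs no exact enumeration, which is why it works in dimension four.

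Section 2 defines the model and states the main theorem. Section 3 gives lower bounds on the partition function, and Section 4 gives the matching upper bound. Section 5 deduces the phase transition. Section 6 describes the geometry of the decoupled phase in dimension three.

\section{Definitions and Main Results}

Throughout, $d\in\{2,3\}$ is the dimension of space, so space-time has dimension $d+1$. All complexes are simplicial, all manifolds are combinatorial, and $*$ denotes the join.

\subsection{Triangulated spheres}

A \emph{sphere} is an oriented triangulation $S$ of the $d$-sphere. Its simplices of dimensions $d$ and $d-1$ are \emph{facets} and \emph{ridges}. We write $|S|$ for the number of facets and $v(S)\le |S|$ for the number of vertices. The \emph{minimal sphere} is the boundary of the $(d+1)$-simplex. A \emph{root} is a facet with a positively oriented ordering of its vertices, so there are $\rho|S|$ roots, where $\rho=(d+1)!/2$. Sums over spheres always run over fixed representatives of the isomorphism classes of rooted spheres.

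Fix $a\in\mathbb R$. Constants $C,c>0$ may depend on $a$ and may change from line to line. Put
\[
W_n=\sum_{|S|=n}e^{a\,v(S)} .
\]
For $d=2$ we only consider even $n$. In that case, for $a=0$, Tutte's formula \cite{T62} gives
\begin{equation}\label{tutte}
W_n\sim c\,n^{-5/2}(256/27)^{n/2}.
\end{equation}
We also use that there are at most $12^m$ rooted planar maps with $m$ edges \cite{T63}. For $d=3$ our hypothesis is
\begin{equation}
\text{the number of $3$-spheres with $n$ facets is at most } C^n. \tag{G}
\end{equation}

\begin{lemma}\label{Lgamma}
The limit $\gamma=\lim W_n^{1/n}$ exists in $(0,\infty]$. It is finite for $d=2$. For $d=3$ it is finite if and only if {\rm (G)} holds.
\end{lemma}

\begin{proof}
Take the connected sum of two spheres along their root facets. The summands can be recovered from the ordered list of the $d+1$ identified vertices and a choice of side. Hence $W_nW_m\le C(n+m)^4W_{n+m-2}$. There are $2$-spheres with $4$ facets and $3$-spheres with $5$ and $9$ facets, so $W_n>0$ for large $n$. Now apply to $u_n=\log W_{n+2}$ the lemma of de Bruijn and Erd\H os \cite{dBE}: if $u_{n+m}\ge u_n+u_m-C\log(n+m)$ for large $n,m$, then $u_n/n$ converges in $(-\infty,\infty]$. The last two assertions follow from (\ref{tutte}) and $v(S)\le|S|$.
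\end{proof}

\subsection{Gibbs measure on causal triangulations}

\begin{definition}
A slab from $S$ to $S'$ is a triangulation $L$ of $S^d\times[0,1]$ with oriented boundary $S'-S$, such that every vertex lies in $S$ or $S'$, and every simplex with all its vertices in one of these spheres belongs to that sphere.
\end{definition}

Vertices of $S$ are \emph{lower} and vertices of $S'$ are \emph{upper}. A simplex has \emph{type} $(i,j)$ if it has $i$ lower and $j$ upper vertices. The $(d+1)$-simplices are called \emph{cells}. A cell is \emph{pure} if its type is $(d+1,1)$ or $(1,d+1)$, and \emph{mixed} otherwise. Let $M_K(S,S')$ be the number of slabs from $S$ to $S'$ with $K$ mixed cells, on the disjoint union of the two vertex sets.

\begin{definition}
A causal triangulation $X$ with $T\ge3$ slices consists of disjoint spheres $S_t$, $t\in\mathbb Z/T\mathbb Z$, and slabs $L_t$ from $S_t$ to $S_{t+1}$. Isomorphisms preserve $t$ and the orientations.
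\end{definition}

Let $N$, $K$ and $V$ be the numbers of cells, mixed cells and vertices of $X$. Then $N=2\sum_t|S_t|+K$, and $N$ is even if $d=3$. An automorphism that fixes a root of a slice is trivial, so $|\Aut X|\le\rho|S_t|$ for every $t$. For given $N$ and $T$, the Gibbs measure on isomorphism classes is
\[
\P(X)=\frac1{Z_N}\,\frac{e^{aV-bK}}{|\Aut X|},\qquad b\in\mathbb R .
\]
Counting orbits of $\prod_t\Aut S_t$ on sequences of slabs gives
\begin{equation}\label{Z}
Z_N=\sum\ \prod_t\frac{e^{a\,v(S_t)-bK_t}\,M_{K_t}(S_t,S_{t+1})}{\rho|S_t|},
\end{equation}
where the sum is over all $(S_t)$ and $(K_t)$ with $\sum_t(2|S_t|+K_t)=N$.

\begin{rem}
This is the usual CDT action at fixed volume. For $d=2$ we have $V=(N-K)/4+2T$, so the measure depends only on the coupling $k_0=a+4b$ of \cite{AJL3}. For $d=3$ the couplings $\kappa_0,\Delta$ of \cite{AJL4} are given by $a=\kappa_0+6\Delta$ and $b=-\Delta$.
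\end{rem}

We let $N\to\infty$, through even values if $d=3$, with any $T=T(N)\ge3$ such that $T/N\to0$. This covers both fixed $T$ and $T\asymp N^{1/(d+1)}$. The free energy, and its value for decoupled slices, are
\[
\varphi_N(b)=\frac1N\log Z_N,\qquad \varphi_*=\frac12\log\gamma .
\]

\begin{theorem}\label{Tmain}
Let $d=2$, or let $d=3$ and assume {\rm (G)}. There are finite $b_0\le b_1$, depending only on $d$ and $a$, with the following properties. The sequence $(\varphi_N)$ is relatively compact for locally uniform convergence. Along any subsequence on which it converges, say to $\varphi$, there is $b_c\in[b_0,b_1]$ such that:
\begin{itemize}
\item if $b>b_c$, then $\varphi(b)=\varphi_*$, and $\P(K\ge\delta N)\to0$ exponentially fast for every $\delta>0$;
\item if $b<b_c$, then $\varphi(b)>\varphi_*$, and $\P(K\le\delta N)\to0$ exponentially fast for some $\delta>0$.
\end{itemize}
In particular $\varphi$ is not analytic at $b_c$. For $b\notin[b_0,b_1]$ the statements about $K$ hold along the full sequence.
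\end{theorem}

Thus every thermodynamic limit has a critical point. We do not claim that $b_c$ is the same for all of them.

\section{Lower bounds on the free energy}

This section is devoted to the following estimates.

\begin{theorem}\label{Tlow}
For every $b$ we have $\liminf\varphi_N(b)\ge\varphi_*$. For $b\le0$ we also have $\liminf\varphi_N(b)\ge |b|/3-|a|$.
\end{theorem}

No hypothesis is needed here. In particular, if (G) fails then the four-dimensional free energy is infinite for all $a,b$. We use three standard constructions.

\emph{Products.} Order the vertices of a sphere $S$. For each facet $x_0<\dots<x_d$ take the cells $x_0\dots x_i\,x_i'\dots x_d'$, $0\le i\le d$. They form a slab from $S$ to a copy of $S$. Repeating it gives a causal triangulation with $N=(d+1)|S|T$ and $K=(d-1)|S|T\ge N/3$.

\emph{Insertion.} A facet $f$ of a slice lies in two cells $f*y^-$ and $f*y^+$. Let $B$ be a sphere $S$ with its root facet removed, and identify $\partial B$ with $\partial f$. Replacing $f*y^\pm$ by $B*y^\pm$ adds $2(|S|-2)$ cells and does not change $K$.

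\emph{Padding.} For $d=3$, insertions can add $6$ or $14$ cells. For $d=2$ they can add $4$ cells, and we can add $5$ as follows. Choose a cell of type $(3,1)$ that shares a triangle $xx'y_0$ with a mixed cell $xx'y_0y_1$; one exists because the dual graph of a slab is connected. Insert a minimal sphere in its lower facet, and call the new vertex $z$. Since $zy_1$ is not an edge, we may replace the cells $xx'zy_0$, $xx'y_0y_1$ by $xx'zy_1$, $xzy_0y_1$, $x'zy_0y_1$. Consequently we can add any number $j\ge24$ of cells (even if $d=3$), changing only one slice and not decreasing $K$.

\begin{proof}[Proof of Theorem \ref{Tlow}]
Start from the product over the minimal sphere. Choose an even $n$ such that
\[
24\le N-(d+1)(d+2)T-2(n-2)<28 .
\]
Pad at slice $1$ by this number of cells, and insert an arbitrary sphere $S$ with $n$ facets in slice $0$. The result has $N$ cells, $K=O(T)$ and $V=v(S)+O(T)$. Its slice $0$ is $S$ with one facet subdivided, so it determines $S$ up to polynomially many choices. Hence $Z_N\ge W_ne^{-o(N)}$ with $n=N/2-o(N)$, which gives the first bound.

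For the second, take the product over a sphere with $n$ facets, where $n$ is the largest even number with $(d+1)nT\le N-24$, and pad it to $N$ cells. This single triangulation has $K\ge N/3-O(T)$ and $V\le N$.
\end{proof}

\section{Decoupling of the slices}

Let $Z_N(K)$ be the contribution to $Z_N$ of the triangulations with $K$ mixed cells. Our main estimate says that their entropy is linear in $K$.

\begin{theorem}\label{Tup}
Suppose that $\gamma<\infty$. There is $b_1$, depending only on $d$ and $a$, such that, uniformly in $K$ and $b$,
\[
Z_N(K)\le\exp\{N\varphi_*+(b_1-b)K+o(N)\}.
\]
\end{theorem}

The proof has three steps. First we show that the mixed cells of a slab meet each boundary sphere in a connected set of a special kind, which we call a web. Next we show that the two webs determine the slab up to $C^K$ choices. Finally we count webs by surgery. All chains below have coefficients in $\mathbb Z/2\mathbb Z$.

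\subsection{Traces of a slab}

A \emph{cycle} in a sphere is a set of ridges with zero boundary.

\begin{definition}
Let $\Gamma$ be a non-empty union of cycles. For $d=2$, we call $\Gamma$ a web if it is connected. For $d=3$, we call $\Gamma$ a web if the only sets $A\subset\Gamma$ such that $A\cap F$ is a cycle for every cycle $F\subset\Gamma$ are $A=\emptyset$ and $A=\Gamma$.
\end{definition}

The second condition is connectivity in the sense of matroids. It implies that $\Gamma$ is connected as a complex, since any component could serve as $A$.

Let $L$ be a slab from $S$ to $S'$. Each facet $f$ of $S$ lies in a single cell $f*\alpha(f)$; the upper vertex $\alpha(f)$ is the \emph{apex} of $f$. Let $r$ be a ridge of $S$ between facets $f$ and $f'$. Its link in $L$ is a simple path whose ends are lower and whose other vertices are upper. These upper vertices form a path $\pi(r)$ from $\alpha(f)$ to $\alpha(f')$, and the edges of $\pi(r)$ correspond to the mixed cells containing $r$. Thus $r$ lies in a mixed cell exactly when $\alpha(f)\ne\alpha(f')$.

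The set $\Gamma$ of such ridges is the \emph{lower trace} of $L$. Clearly $|\Gamma|\le K$, where $K$ now counts the mixed cells of $L$. The trace is not empty, since otherwise the link of the common apex, which is a $d$-ball, would contain the $d$-sphere $S$. For an upper vertex $y$, let $B_y$ be the boundary of the set of facets with apex $y$. Then $\Gamma$ is the union of the cycles $B_y$. The \emph{upper trace} $\Gamma'\subset S'$ is defined symmetrically.

For $d=3$, the link in $L$ of an edge $e$ of $S$ is a disc. Its boundary is the link of $e$ in $S$, its inner vertices are upper, and it has no other edges between lower vertices. Call two cells \emph{neighbours} if they share a tetrahedron of type $(2,2)$. Both are then mixed.

\begin{lemma}\label{Lconn}
For $d=3$, the mixed cells of a slab are connected under the neighbour relation.
\end{lemma}

\begin{proof}
Call a cell \emph{low} if it has at least three lower vertices, and \emph{high} otherwise. The low cells are connected in the dual graph of $L$. Indeed, each contains a ridge $r$ of $S$, the cells containing $r$ form a path between the pure cells over the two facets at $r$, and the dual graph of $S$ is connected. The high cells are connected too. A tetrahedron shared by a low and a high cell has type $(2,2)$; call it a \emph{gate}.

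Every component $\mathcal M$ of the neighbour relation contains a gate. Otherwise its cells would all have, say, type $(3,2)$ and the same upper edge $e'$. Their lower triangles would form a non-zero $2$-cycle in the disc $\lk e'$, which is impossible.

Consider a triangle of type $(2,1)$. Its link is a circle. The gates containing the triangle correspond to the two ends of each maximal path of at least two upper vertices on this circle. Both ends of such a path belong to the same component. So the dual cycle around the triangle crosses an even number of gates of $\mathcal M$, and the same holds for type $(1,2)$. Since $L$ is simply connected, these dual cycles span the cycle space of the dual graph. Hence every dual cycle crosses an even number of gates of $\mathcal M$.

If there were a second component, we could go from the low cells to the high cells through a gate of $\mathcal M$ and return through a gate of the other component. This is a contradiction.
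\end{proof}

\begin{lemma}\label{Lweb}
Both traces of a slab are webs.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\Gamma$. Let $d=2$. For each edge $e'$ of $S'$, the lower path $\pi(e')$ joins the apexes of the two facets at $e'$. The dual graph of $S'$ is connected, so the union of these paths is connected. Its edge set is $\Gamma$.

Let $d=3$, and suppose that $A\subset\Gamma$ meets every cycle $F\subset\Gamma$ in a cycle. For an edge $e$ of $S$ consider the $1$-chain
\[
z_e=\sum_{r\in A,\ r\supset e}\pi(r)
\]
in the disc $\lk e$. The coefficient of $y$ in $\partial z_e$ is the number of ridges of the cycle $A\cap B_y$ containing $e$, which is even. So $z_e=\partial c_e$ for a unique $2$-chain $c_e$ in the disc. No edge of $z_e$ has a boundary vertex. Turning around a boundary vertex, starting from a boundary edge, we see that no triangle of $c_e$ has one either.

Let $\mathcal M$ consist of the mixed cells $r*e'$ with $r\in A$, and the cells $e*r'$ with $r'\in c_e$. The number of cells of $\mathcal M$ containing a tetrahedron $e*e'$ of type $(2,2)$ has the parity of the coefficient of $e'$ in $z_e+\partial c_e=0$. So $\mathcal M$ is closed under taking neighbours. By Lemma \ref{Lconn} it contains no mixed cell or all of them. Hence $A=\emptyset$ or $A=\Gamma$.
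\end{proof}

\subsection{Slabs with given traces}

Let $w_k(S)$ be the number of webs in $S$ with at most $k$ ridges.

\begin{lemma}\label{Lslab}
$M_K(S,S')\le C^K\,w_K(S)\,w_K(S')$.
\end{lemma}

\begin{proof}
Fix $S$, $S'$ and the traces $\Gamma$, $\Gamma'$. By Lemma \ref{Lweb} it suffices to show that at most $C^K$ slabs remain. It is enough to determine the mixed cells. They give the paths $\pi(r)$, and so, up to two choices per ridge, the apexes on both sides of each ridge of a trace. The apex does not change across other ridges, so this gives all pure cells.

\emph{Case $d=2$.} As in \cite{AJL3,DJ}, cut the slab at half height. The section $\Sigma$ is a closed surface with $\Sigma\times(0,1)\cong S^2\times(0,1)$, so it is a $2$-sphere. Its vertices are labelled by the edges $(x,y)$ of type $(1,1)$. It has a red triangle for each cell of type $(3,1)$ and a blue triangle for each cell of type $(1,3)$. Each mixed cell $e*e'$ gives a quadrangle, with two red sides that are copies of $e$ and two blue sides that are copies of $e'$. The sides of a triangle have the colour of the triangle.

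Erase the labels and everything except the quadrangles. Up to homeomorphism there are at most $C^K$ such pictures, since adding at most $K$ auxiliary edges turns one into a planar map with at most $5K$ edges and boundedly many kinds of edges and faces. It remains to restore the labels.

Call two quadrangles \emph{red-adjacent} if they are consecutive around a common corner $(x,y)$ and face each other there by red sides. In $\Sigma$ only red triangles lie between them. These are consecutive facets of $S$ at $x$, all with apex $y$. So the lower edges of the two quadrangles are either equal or consecutive among the edges of $\Gamma$ at $x$. Given the lower labels of one quadrangle, there are thus at most three possibilities for those of the other.

Red-adjacency connects all the quadrangles. Those over one edge $e$ form a chain along $\pi(e)$. The chains of two edges that are consecutive in $\Gamma$ around a vertex have red-adjacent ends, and $\Gamma$ is connected. Following a spanning tree, we get at most $2K\cdot3^K$ possibilities for all lower labels. The same holds for the upper labels.

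\emph{Case $d=3$.} Every lower edge $e$ of a mixed cell is an edge of $\Gamma$. Otherwise all facets at $e$ would have the same apex, and the disc $\lk e$ would have only one inner vertex. The same holds for upper edges.

For each edge $e$ of $\Gamma$ or $\Gamma'$, let $\Lambda_e$ be the disc $\lk e$ with the names of its inner vertices erased. Suppose that $e$ lies in $j\ge2$ ridges of the trace and in $m_e\ge j$ mixed cells. The $j$ ridges cut the known boundary of $\Lambda_e$ into $j$ arcs, and over each arc lies a fan of triangles with a common apex. Replacing each fan by one triangle gives a planar map with at most $6m_e$ edges. Rooted at a place prescribed in advance, this map determines $\Lambda_e$. A mixed cell has four edges in $S\cup S'$, so $\sum_e m_e=4K$. Hence there are at most $C^K$ choices for all the discs.

Say that a mixed cell is \emph{located} if we know its vertices and, for each of its four edges $e$ in $S\cup S'$, the positions in $\Lambda_e$ of its three remaining vertices. There are polynomially many (in $K$) ways to locate a first cell. We claim that each neighbour $\sigma$ of a located cell is then located too.

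Let $e*e'$ be their common tetrahedron. We find $\sigma$ in $\Lambda_e$ by crossing the edge $e'$, and in $\Lambda_{e'}$ by crossing the edge $e$. The fifth vertex of $\sigma$ is a boundary vertex of one of these two discs, so we know its name. Suppose it is lower, so that $\sigma=r*e'$ with $r\supset e$. The path $\pi(r)$ is visible in the discs of all three edges of $r$, and its direction is fixed by the two facets of $S$ at $r$. From $\Lambda_e$ we read the positions of the ends of $e'$ along $\pi(r)$. This gives their positions in the other two discs, and proves the claim.

By Lemma \ref{Lconn}, all mixed cells are determined.
\end{proof}

\subsection{Reduction to counting webs}

If the degrees in $S$ were bounded, connectivity would give $w_k(S)\le|S|\,C^k$. In general this is false: for $d=2$, the edges of any set of triangles around one vertex form a web. However, the bound holds on average, in the following sense.

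\begin{lemma}\label{Lcount}
Let $1\le s\le4$, let $k_1,\dots,k_s\ge1$, and put $\ell=k_1+\dots+k_s$. Then
\[
\sum_{|S|=n}e^{a\,v(S)}\prod_{i=1}^s w_{k_i}(S)\le n^sC^\ell\max_{0\le k\le\ell}W_{n+2dk}.
\]
\end{lemma}

We first deduce Theorem \ref{Tup}. Let $Z(\mathbf n,\mathbf K)$ be the part of (\ref{Z}) with prescribed values $n_t=|S_t|$ and $K_t$, and let $K=\sum K_t$. After Lemma \ref{Lslab} is applied, the sum factorizes over the slices. Lemma \ref{Lcount} with $s=2$ then gives
\begin{equation}\label{key}
Z(\mathbf n,\mathbf K)\le C^Ke^{-bK}\prod_t\Bigl(n_t\max_{k\le K_{t-1}+K_t}W_{n_t+2dk}\Bigr).
\end{equation}
For $0<\varepsilon\le1$ we have $W_m\le C_\varepsilon(\gamma e^\varepsilon)^m$ for all $m$. Also $\sum n_t=(N-K)/2$ and $\prod n_t\le(N/T)^T$. There are at most $\binom NT\le(eN/T)^T$ choices of $\mathbf n$. There are at most $2^K$ choices of $\mathbf K$, since each $K_t\ge1$. Therefore
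\[
Z_N(K)\le e^{(b_1-b)K}\,\gamma^{N/2}e^{\varepsilon N}\,\bigl(eC_\varepsilon N^2/T^2\bigr)^T,
\]
where $b_1$ does not depend on $\varepsilon$, $N$ or $T$. The last factor is $e^{o(N)}$ because $T/N\to0$. As $\varepsilon$ is arbitrary, Theorem \ref{Tup} follows.

The rest of this section proves Lemma \ref{Lcount}.

\subsection{Opening a vertex}

Let $\Gamma$ be a union of cycles in $S$, and let $p$ be a vertex of $\Gamma$. Put $\Gamma_p=\{r\setminus p: p\in r\in\Gamma\}$, a subcomplex of the $(d-1)$-sphere $\lk p$. We choose $H\subset\Gamma_p$ as follows.
\begin{itemize}
\item If $d=2$, then $\Gamma_p$ consists of at least two points of a circle. Take $H=\Gamma_p$.
\item If $d=3$, then $\Gamma_p$ is a graph on a $2$-sphere, and each of its edges lies on a circuit. Take for $H$ a block of $\Gamma_p$, that is, a maximal $2$-connected subgraph.
\end{itemize}
Let $|H|$ be the number of $(d-2)$-simplices of $H$. In both cases $H$ cuts $\lk p$ into closed $(d-1)$-balls $D_1,\dots,D_m$, with $m\le|H|$. For $d=3$ this is because the faces of a $2$-connected plane graph are bounded by circuits.

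To \emph{open} $p$ is to replace each ball $p*D_i$ by the cone over its boundary from a new vertex $p_i$:
\[
p*D_i\ \longrightarrow\ (p_i*D_i)\ \cup\ (pp_i*\partial D_i).
\]
The result is again a sphere. For $d=2$, each replacement inserts two triangles, as does the elementary perturbation of \cite{KY}.

We regard a facet $p_i*\tau$, $\tau\in D_i$, as the former facet $p*\tau$ under a new name. The other $2|H|$ facets are \emph{added}, and they are now the only facets containing $p$. We carry $\Gamma$ along. A ridge $p*\tau\in\Gamma$ is kept if $\tau\in H$. Otherwise $\tau$ is interior to a unique $D_i$, and the ridge is renamed $p_i*\tau$.

\begin{lemma}\label{Lopen}
A subset of $\Gamma$ is a cycle after the opening if and only if it was one before. Every web contained in $\Gamma$ remains a web.
\end{lemma}

\begin{proof}
For $d=2$ the set $\Gamma$ is unchanged. Let $d=3$ and let $F\subset\Gamma$ be a cycle. All degrees in the graph $F_p$ are even, so it is an edge-disjoint union of circuits. Each circuit lies in one block of $\Gamma_p$. So it either lies in $H$, or meets $H$ in at most one vertex and lies in a single $D_i$. All its triangles therefore receive the same vertex $p$ or $p_i$. It follows that every edge still lies in an even number of triangles of $F$.

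Conversely, the map $p_i\mapsto p$ is simplicial and is a bijection on the ridges of $\Gamma$, so it sends cycles in $\Gamma$ to cycles. The last assertion holds because, for $d=3$, webs are defined in terms of their cycles.
\end{proof}

Now let $\Gamma_1,\dots,\Gamma_s$ be webs in a rooted sphere $S$ with $n$ facets. Let $\Gamma$ be their union and $k=|\Gamma|$. As long as the current $\Gamma$ has a vertex that has not been opened, open one, making all choices by a fixed rule. The new vertices $p_i$ count as unopened.

Initially there are $dk$ pairs consisting of a ridge of $\Gamma$ and an unopened vertex of it. Each opening removes exactly $|H|$ of these pairs. So the process ends, with a sphere $S^*$ that inherits the root and satisfies
\begin{equation}\label{size}
|S^*|=n+2dk,\qquad 0\le v(S^*)-v(S)\le dk .
\end{equation}

\begin{lemma}\label{Ladded}
The added facets of $S^*$ form at most $s$ components in its dual graph, and they contain all ridges of $\Gamma$. One recovers $S$ from the other facets by identifying the ends of certain edges of added facets.
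\end{lemma}

\begin{proof}
An opened vertex is never renamed and remains a vertex of $\Gamma$. Every added facet contains an opened vertex, and no original facet does. So in the end the added facets are exactly those containing a vertex of $\Gamma$. The facets at one vertex are connected in the dual graph, and adjacent vertices share a facet. Each $\Gamma_i$ is still connected, by Lemma \ref{Lopen}. This proves the first assertion.

Every vertex of $S^*$ descends from a vertex of $S$. The descendants of one vertex stay connected by edges, since an opening joins each $p_i$ to $p$, and either keeps an edge $xp$ or replaces it by some $xp_i$. The vertices of an original facet have distinct ancestors, so an edge between two descendants of the same vertex lies only in added facets. Identifying the ends of all such edges gives $S$.
\end{proof}

\subsection{Random reconstruction}

We must bound the number of tuples $(S,\Gamma_1,\dots,\Gamma_s)$ with given $n$ and $k$ that produce the same rooted sphere $S^*$. Following \cite{KY}, we describe an algorithm that receives $S^*$ and guesses the tuple. Put $q=2dk$.
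\begin{itemize}
\item Choose $s$ facets independently and uniformly. From each, run a simple random walk on the dual graph, for a number of steps uniform in $\{0,\dots,2q\}$. Declare the visited facets to be added, and give up unless there are exactly $q$ of them.
\item For each of their at most $6q$ edges, toss a coin to decide whether its ends are to be identified.
\item For each of their at most $4q$ ridges and each $i\le s$, toss a coin to decide whether the ridge belongs to $\Gamma_i$.
\item Make the identifications, and output the remaining facets, the root and the $s$ sets of ridges.
\end{itemize}
A connected set of at most $q$ facets is the range of a walk of at most $2q$ steps. The dual graph has degree $d+1\le4$, whatever the degrees of the vertices. By Lemma \ref{Ladded}, each tuple producing $S^*$ is therefore output with probability at least
\[
\bigl((n+q)(2q+1)4^{2q}\bigr)^{-s}\,2^{-6q-4qs}\ \ge\ n^{-s}C^{-k}.
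\]
Different outputs are disjoint events, so there are at most $n^sC^k$ such tuples.

By (\ref{size}), $e^{a\,v(S)}\le e^{|a|dk}e^{a\,v(S^*)}$. So the tuples with a given $k$ have total weight at most $n^sC^kW_{n+2dk}$. Summing over $k\le\ell$ proves Lemma \ref{Lcount}, and with it Theorem \ref{Tup}. \qed

\section{The critical point}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Take $b_1$ from Theorem \ref{Tup} and put $b_0=-3(|a|+|\varphi_*|)$. Theorems \ref{Tlow} and \ref{Tup} give
\[
\lim\varphi_N(b)=\varphi_*\quad(b\ge b_1),\qquad
\liminf\varphi_N(b)>\varphi_*\quad(b<b_0).
\]
Since $0\le K\le N$, each $\varphi_N$ is non-increasing and $1$-Lipschitz, which gives relative compactness. A subsequential limit $\varphi$ is continuous, non-increasing and at least $\varphi_*$. So $\{\varphi=\varphi_*\}=[b_c,\infty)$ for some $b_c\in[b_0,b_1]$.

If $b>b_c$, then along the subsequence
\[
\E\, e^{(b-b_c)K}=e^{N(\varphi_N(b_c)-\varphi_N(b))}=e^{o(N)},
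\]
and Markov's inequality bounds $\P(K\ge\delta N)$. If $b<b_c$, Theorem \ref{Tup} gives
\[
\P(K\le\delta N)\le\exp\bigl\{N\bigl(\varphi_*-\varphi_N(b)+(b_1-b)\delta+o(1)\bigr)\bigr\},
\]
which is exponentially small for small $\delta$. For $b>b_1$ the first argument works along the full sequence, with $b_1$ in place of $b_c$. For $b<b_0$ so does the second.
\end{proof}

\section{Geometry of the decoupled phase}

In this section $d=2$, so we may take $a=0$. The number $T\ge3$ is fixed, and implied constants may depend on $T$ and $b$. Let $S_{\max}$ be a largest slice, with a uniformly chosen root.

\begin{theorem}\label{Tgeom}
There is an absolute constant $b_2$ such that the following hold for $b\ge b_2$.
\begin{itemize}
\item $Z_N\asymp N^{-3/2}(256/27)^{N/4}$.
\item $\E\,e^K$ is bounded, and $N-2|S_{\max}|$ is tight.
\item The law of $S_{\max}$ is at total variation distance $o(1)$ from a mixture, over $n$, of the uniform laws on rooted spheres with $n$ facets.
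\end{itemize}
Consequently $S_{\max}$, with its own graph distance multiplied by $(3/N)^{1/4}$, converges in law to the Brownian sphere in the Gromov--Hausdorff topology.
\end{theorem}

We use two published results on the uniform rooted sphere with $n$ facets, that is, the uniform simple triangulation.
\begin{itemize}
\item[(A)] With distances multiplied by $(3/(4v))^{1/4}$, where $v=n/2+2$, it converges in law to the Brownian sphere \cite{AA}.
\item[(B)] For any bounded function of the ball of fixed radius around an oriented edge, the average over all oriented edges converges in probability to a constant. This is quenched local convergence \cite{Stu}; concentration of submap counts goes back to \cite{GW}.
\end{itemize}

\begin{lemma}\label{Lsharp}
For every $b$ and all large $N$, we have $Z_N\ge cN^{-3/2}\gamma^{N/2}$.
\end{lemma}

\begin{proof}
By padding a product, choose a causal triangulation $X_0$ of bounded size $N_0\equiv N\pmod4$ whose slice $0$ is minimal. Let $S$ be a rooted sphere with $n=(N-N_0)/2$ facets and with a second marked facet. Subdivide these two facets by new vertices $z,z'$, and call the result $\widehat S$.

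We can view $\widehat S$ in two ways as a minimal sphere with one facet replaced by a disc: we keep either the three triangles at $z$ or the three at $z'$. Perform the first replacement in the slab $L_0$ of $X_0$, coning the disc to the apex of the replaced facet. Perform the second in $L_{-1}$. This gives a causal triangulation with $N$ cells whose slice $0$ is $\widehat S$. Both $K$ and the number of automorphisms are bounded.

Every edge of the lower trace of $L_0$ lies in a facet containing $z$, and likewise for $L_{-1}$ and $z'$. So the triangulation determines $S$ and its markings up to boundedly many choices. Hence $Z_N\ge c\,nW_n$, and (\ref{tutte}) completes the proof.
\end{proof}

\begin{lemma}\label{Llln}
Fix $S'$ and $K$, and let $S$ be uniform with $n$ facets. Then $M_K(S,S')/n$ and $M_K(S',S)/n$ converge in $L^2$ to constants.
\end{lemma}

\begin{proof}
We treat the first. Let $h(\Gamma)\le C^K$ be the number of slabs counted by $M_K(S,S')$ with lower trace $\Gamma$. It depends only on $\Gamma$ as a planar map. Indeed, the apex is constant on each face of $\Gamma$, and the cells not of type $(3,1)$ meet $S$ only inside $\Gamma$. So retriangulating the faces of $\Gamma$ merely retriangulates the cones over them.

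Thus $M_K(S,S')=\sum_e g(e)$, where $e$ runs over oriented edges and
\[
g(e)=\sum_{\Gamma\ni e}\frac{h(\Gamma)}{2|\Gamma|}
\]
depends only on the ball of radius $K$ around $e$. The union of two webs through $e$ is a web, so $\sum_e g(e)^2=O(w_{2K}(S))$. By Lemma \ref{Lcount} with $s=1$ and (\ref{tutte}), this has mean $O(n)$. We may therefore truncate $g$ and apply (B), which gives convergence in probability. Lemma \ref{Lcount} with $s=4$ bounds the fourth moment of $M_K(S,S')/n$, so the convergence holds in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgeom}]
Insert (\ref{tutte}) in (\ref{key}) and use $T\le K$. For a large enough absolute constant $b_2$ and $b\ge b_2$, we get
\begin{equation}\label{sharp}
\sum_{\mathbf K:\ \sum K_t=K}Z(\mathbf n,\mathbf K)\le\gamma^{N/2}e^{-2K}\prod_t n_t^{-3/2}.
\end{equation}
By Lemma \ref{Lsharp}, the terms with $K>N/2$ are negligible compared with $Z_N$, even after multiplication by $e^K$. If $K\le N/2$, the largest $n_t$ is at least $N/(4T)$, and it is determined by $K$ and the other sizes. Its factor in (\ref{sharp}) is $O(N^{-3/2})$. The remaining factors, even multiplied by $e^K$, are summable over $K$ and the other sizes. With Lemma \ref{Lsharp} this proves the first two assertions.

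Fix $t$ and $j$, and let $n=(N-j)/2$. By (\ref{Z}), the probability that $S_t$, uniformly rooted, equals a given sphere $S$ with $n$ facets is $Y(S)/(3nZ_N)$. Here $Y(S)$ is a finite linear combination of products $M_{K'}(S'',S)M_K(S,S')$, with coefficients that do not depend on $N$. By Lemma \ref{Llln}, $Y(S)/n^2$ converges in $L^1$ to a constant $y$ under the uniform law. Hence
\[
\sum_{|S|=n}\frac{|Y(S)-yn^2|}{3nZ_N}=o\Bigl(\frac{nW_n}{Z_N}\Bigr)=o(1).
\]
Since $N-2|S_{\max}|$ is tight, summing over $t$ and over bounded $j$ proves the third assertion. Finally, $S_{\max}$ has $N/4-O(1)$ vertices in probability, so (A) gives the scaling limit.
\end{proof}

\end{document}
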